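\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sharp stability analysis of Hagstrom--Warburton nonreflecting boundary conditions for the time-dependent Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
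\maketitle

\begin{abstract}
We determine the exact stability threshold of the Maxwell equations in a half-space with Hagstrom--Warburton nonreflecting boundary conditions (HW-NRBCs). In a homogeneous medium, the $L^2$ norm of the solution is bounded for all times by an absolute constant times the norm of the initial data, for every order $J$ and all parameters $a_j$. For media that are homogeneous in a layer of width $\epsilon$ along the boundary, the supremum of the exponential growth rates equals $\lambda/\epsilon$. The explicit number $\lambda$ is always positive, and $\lambda\sim(\log\Sigma)^2/(16\Sigma)$ as $\Sigma=1+a_0+2(a_1+\dots+a_J)\to\infty$. Above this threshold we prove well-posedness for arbitrary $L^2$ initial data and sources, with constants uniform in the order and with the optimal regularity of the boundary data. We also obtain stability without a homogeneous layer, under a logarithmic continuity condition at the boundary.
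\end{abstract}

\section{Introduction}

Computing waves in an unbounded region requires an artificial boundary through which they can leave. The local conditions of Engquist and Majda \cite{EM} and Higdon \cite{Hig} approximate the exact radiation condition to any order. Hagstrom and Warburton \cite{HW04} wrote such conditions as a recursion for auxiliary boundary variables, which avoids high derivatives and applies to first-order systems. Accuracy is gained by raising the order, so one needs to know how stability depends on the order and on the length of the time interval.

For the scalar wave equation in a homogeneous half-space, Trefethen and Halpern \cite{TH} characterized the rational boundary conditions that are well-posed in the sense of Kreiss \cite{Kr}. Ha-Duong and Joly \cite{HJ} found decreasing higher-order energies for them. Baffet and Givoli \cite{BG} extended this method to the Higdon and HW conditions. Their bounds are uniform in time, but need more derivatives of the data as the order grows. Error bounds for sources separated from the boundary are given in \cite{HW09}.

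The closest earlier work is that of Liu, Schlottbom, van der Vegt and Xu \cite{LSVX}. They formulated the HW-NRBCs for the Maxwell equations, computed the reflection coefficient, and showed that the uniform Kreiss condition fails. With symmetrizers in the spirit of \cite{Kr,MO} they proved an a priori $L^2$ estimate with weight $e^{-\eta t}$ \cite[Theorem~2.3]{LSVX}. It concerns $H^1$ solutions with $H^1$ trace and $H^1$ boundary data, and it holds for sufficiently large $\eta$. The coefficients must be constant, and the initial data and sources must vanish, in a layer along the boundary. The dependence on the order is not quantified.

The natural question is whether an $L^2$ estimate holds for every $\eta>0$, for all $L^2$ data, and uniformly in the order. In this paper we show that it does in a homogeneous medium, where even a bound uniform in time holds. For variable coefficients the answer is negative at every order, and we find the exact threshold for $\eta$. Above it we prove existence, uniqueness and a pointwise-in-time estimate with no condition on the support of the data.

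Our approach does not use symmetrizers. In a homogeneous medium we represent the solution by an image source, as Diaz and Joly \cite{DJ} did for the wave equation. We then collapse the Laplace inversion contour onto the branch cut, as in \cite{SSS}, and bound the resulting oscillatory integral independently of the order. For variable coefficients we treat the layer and the boundary condition together as one impedance. It is passive in a half-plane $\Re s\ge\lambda/\epsilon$, and the classical link between passivity and positivity in time (see, e.g., \cite{BLS}) gives an energy inequality. Where passivity fails, we construct a medium with growing solutions, using the laminates of Murat and Tartar \cite{Mur,Tar}. Like \cite{LSVX}, we treat only the half-space.

Section~\ref{sec:setting} states the problem and the results. Section~\ref{sec:LF} solves the constant coefficient problem in the Laplace--Fourier domain, and Section~\ref{sec:lambda} estimates $\lambda$. The stability bounds are proved in Section~\ref{sec:stab} and their sharpness in Section~\ref{sec:sharp}. Section~\ref{sec:nolayer} removes the layer. The appendix contains the oscillatory integral estimate.

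\section{The Maxwell system with HW-NRBCs}\label{sec:setting}

Let $\Omega=\{x\in\RR^3:x_1<0\}$, with boundary $\Gamma$ and normal $n=(1,0,0)$. For $\ell\ge0$ put
\[
\Omega_\ell=\{-\ell<x_1<0\},\qquad \Omega^\ell=\{x_1<-\ell\}.
\]
In scaled variables, the Maxwell equations for $u=(E,H)$ read
\begin{equation}\label{eq:max}
B\partial_tu+Au=f\quad\text{in }\Omega\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
where $Au=\sum_iA_i\partial_iu=(-\nabla\times H,\nabla\times E)$. An isotropic medium has $B=\diag(\varepsilon I_3,\mu I_3)$. We write $\phi_+,\phi_{\rm s},\phi_-$ for the projections of $\phi\in\CC^6$ onto the eigenspaces of $A_1$ with eigenvalues $1,0,-1$.

Fix $J\ge0$ and $a_0,\dots,a_J\in(0,1]$, and let $\cM=\partial_t+A_2\partial_2+A_3\partial_3$. The HW-NRBCs with boundary data $g=g_-$ require functions $\phi_0,\dots,\phi_{J+1}$ on $\Gamma\times\RR$ such that
\begin{subequations}\label{eq:hw}
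\begin{gather}
\phi_{0,+}=u_+,\qquad \phi_{0,-}=u_-+g,\label{eq:hwa}\\
A_1\partial_t\phi_1=(a_0A_1\partial_t-\cM)\phi_0,\label{eq:hwb}\\
(a_jA_1\partial_t-\cM)\phi_j=(a_jA_1\partial_t+\cM)\phi_{j+1},\qquad 1\le j\le J,\label{eq:hwc}\\
\phi_{J+1,-}=0,\qquad(\cM\phi_1)_{\rm s}=0.\label{eq:hwd}
\end{gather}
\end{subequations}
All functions are zero for $t<0$. These are the conditions of \cite{LSVX}, with $\phi_0$ in the role of $u|_\Gamma+g$. The one difference is that we do not prescribe $\phi_{0,\rm s}$. It is determined by \eqref{eq:hwb}, and $u_{\rm s}$ need not have a trace for $L^2$ data.

\subsection{Main results}

We denote the norm of $L^2(D)$ by $\|\cdot\|_D$ and omit $D$ if $D=\Omega$. For $\eta>0$ the space $L^2_\eta$ has the first of the norms
\[
\|u\|_{D,\eta}^2=\int_0^\infty e^{-2\eta t}\|u(t)\|_D^2\dd t,\qquad
\cN_D(u)^2=\sup_{t\ge0}e^{-2\eta t}\|u(t)\|_D^2+\eta\|u\|_{D,\eta}^2 .
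\]
The data are measured by
\[
|g|_{\theta,\eta}=\big\|(1+\eta^{-1}\sqrt{-\Delta_\Gamma})^\theta g\big\|_{\Gamma,\eta},\qquad
\cD^2=\|u_0\|^2+\frac1\eta\|f\|_{\Omega,\eta}^2+|g|_{1/2,\eta}^2 .
\]
Let $s$ be the Laplace variable, let $\omega\in\RR^2$ be dual to $(x_2,x_3)$, and put $k=|\omega|$. A \emph{solution} is a function $u$ in some $L^2_\eta$ whose Laplace transform satisfies, for large $\Re s$, the equation $(sB+A)\hat u=\hat f+Bu_0$ and, for almost every $\omega$, the transformed conditions \eqref{eq:hw}. The traces $\hat u_\pm$ exist because $A\hat u\in L^2(\Omega)$.

\begin{assumption}\label{ass}
(i) The matrix $B(x)$ is measurable, real and symmetric, and $\beta^{-1}I\le B\le\beta I$ for some $\beta\ge1$.\\
(ii) There is $\epsilon>0$ such that $B=I$ in $\Omega_\epsilon$.
\end{assumption}

To define the threshold, let
\[
(b_1,\dots,b_{2J+2})=(1,a_0,a_1,a_1,\dots,a_J,a_J),\qquad \Sigma=\sum_lb_l .
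\]
For $\Re s>0$ let $\kappa=\sqrt{s^2+k^2}$ with $\Re\kappa>0$, and set
\begin{equation}\label{eq:rZ}
\alpha=\frac\kappa s,\qquad r(s,k)=-\prod_l\frac{\alpha-b_l}{\alpha+b_l},\qquad
Z_\ell(s,k)=\alpha\,\frac{1-re^{-2\kappa\ell}}{1+re^{-2\kappa\ell}} .
\end{equation}
The number
\begin{equation}\label{eq:lambda}
\lambda=\sup\{\Re s:\ \Re s>0,\ \Re Z_1(s,k)<0\text{ for some }k>0\}
\end{equation}
depends only on the parameters $a_j$.

\begin{theorem}[$L^2$-stability]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\eta>\lambda/\epsilon$, and let $\cD<\infty$. Then \eqref{eq:max}--\eqref{eq:hw} has a unique solution. It belongs to $C([0,\infty);L^2(\Omega))$ and has the following properties, where $C$ depends only on $\beta$.
\begin{enumerate}
\item[(i)] $\displaystyle \cN_\Omega(u)\le C\Big(1+\frac1{\epsilon\eta-\lambda}\Big)^2\cD$.
\item[(ii)] If $u_0$ and $f$ vanish in $\Omega_\epsilon$, then
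$\|u\|_{\Gamma,\eta}^2\le C\big((\epsilon\eta)^{-3}\cN_\Omega(u)^2+|g|_{1,\eta}^2\big)$.
\item[(iii)] If in addition $g=0$, then for all $t\ge0$
\[
\|B^{1/2}u(t)\|_{\Omega^\epsilon}\le e^{\lambda t/\epsilon}\|B^{1/2}u_0\|+\int_0^te^{\lambda(t-t')/\epsilon}\|B^{-1/2}f(t')\|\dd t' .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Size of the threshold]\label{thm:lambda}
For all $J$ and $a_j$,
\[
0<\lambda\le\frac{3+(\log\Sigma)^2}{16\,\Sigma}\le\frac3{16}.
\]
Moreover, $\lambda=(1+o(1))(\log\Sigma)^2/(16\Sigma)$ as $\Sigma\to\infty$, uniformly in the parameters.
\end{theorem}

In particular, Theorem~\ref{thm:main} gives the estimate of \cite[Theorem~2.3]{LSVX} for every $\eta\ge\max(1,1/\epsilon)$, with a constant that depends only on $\beta$. The next result shows that the remaining restrictions are necessary.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $J$ and the $a_j$ be arbitrary.
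\begin{enumerate}
\item[(i)] If $0<\eta<\lambda/\epsilon$, there are an isotropic, piecewise constant medium satisfying Assumption~\ref{ass} and $u_0\in L^2(\Omega)$ vanishing in $\Omega_\epsilon$ such that the solution with $f=0$, $g=0$ has $\|u\|_{\Omega,\eta}=\infty$.
\item[(ii)] Even for $B=I$, the indices $1/2$ and $1$ of the norms of $g$ in Theorem~\ref{thm:main}(i) and (ii) cannot be lowered, and the trace estimate fails without the condition on the supports.
\end{enumerate}
\end{theorem}

Hence, for $f=0$ and $g=0$, the supremum of $\limsup_{t\to\infty}t^{-1}\log\|u(t)\|$ over all media and initial data is exactly $\lambda/\epsilon$. This remains true within the isotropic class of \cite{LSVX}. In a homogeneous medium there is no growth.

\begin{theorem}[Uniform stability]\label{thm:hom}
Let $B=I$ in $\Omega$. There is an absolute constant $C$ such that, for all $J$, $a_j$ and all $\eta>0$ with $\cD<\infty$, the unique solution is continuous in time and satisfies $\cN_\Omega(u)\le C\cD$. If $g=0$, then
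\begin{equation}\label{eq:unif}
\|u(t)\|\le C\Big(\|u_0\|+\int_0^t\|f(t')\|\dd t'\Big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

Dilating a medium from Theorem~\ref{thm:sharp}(i) produces arbitrarily fast growth with $\beta$ fixed. So Assumption~\ref{ass}(ii) cannot simply be dropped. It can be replaced by a weak continuity condition.

\begin{theorem}[Stability without a layer]\label{thm:nolayer}
Let Assumption~\ref{ass}(i) hold, and suppose that
\begin{equation}\label{eq:mod}
\|B-I\|_{L^\infty(\Omega_\ell)}=o\big(|\log\ell|^{-1/2}\big)\qquad\text{as }\ell\to0 .
\end{equation}
Let $\epsilon>0$. There are $\eta_0$ and $C$, depending on $B$, $\epsilon$ and the $a_j$, with the following property. If $\eta\ge\eta_0$, $\cD<\infty$, $g=0$ and $u_0=0$ in $\Omega_\epsilon$, then there is a unique solution, and $\eta\|u\|_{\Omega,\eta}^2\le C\cD^2$.
\end{theorem}

We do not know whether the modulus in \eqref{eq:mod} is optimal.

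\section{The constant coefficient problem in the Laplace--Fourier domain}\label{sec:LF}

\subsection{Eigensolutions}

We use the unitary Fourier transform in $(x_2,x_3)$. For $\omega\ne0$ let $e=(0,\omega)/k$ and $e^\perp=n\times e$. We describe a transformed field $U=(E,H)$ by the three vectors in $\CC^2$
\begin{equation}\label{eq:pvw}
p=(-E\cdot e^\perp,\ H\cdot e^\perp),\qquad v=(H\cdot e,\ E\cdot e),\qquad w=(H_1,\ E_1).
\end{equation}
This change of variables is unitary, and $A_1(p,v,w)=(v,p,0)$. The equation $(s+A)U=G$ becomes
\begin{equation}\label{eq:sys}
sp+\partial_1v-\ii kw=G_p,\qquad sv+\partial_1p=G_v,\qquad sw-\ii kp=G_w .
\end{equation}
In terms of $y=v+\alpha p$ it is triangular:
\begin{equation}\label{eq:tri}
(\partial_1+\kappa)y=G_p+\alpha G_v+\frac{\ii k}sG_w,\qquad(\partial_1-\kappa)p=G_v-sy .
\end{equation}
For $G=0$ the solutions are $d\psi_++c\psi_-$ with $c,d\in\CC^2$, where
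\[
\psi_\pm(x_1)=(1,\pm\alpha,\ii k/s)\,e^{\mp\kappa x_1}.
\]
If $U,AU\in L^2(\Omega^\ell)$, then $(1+k)p$, $\partial_1p$ and $(1+k)^{-1}\partial_1v$ are square integrable. Hence the traces of $(1+k)^{1/2}p$ and $(1+k)^{-1/2}v$ at $x_1=-\ell$ are bounded in $L^2(\RR^2)$ by the graph norm of $U$, and
\begin{equation}\label{eq:green}
\Re(AU,U)_{\Omega^\ell}=\int_{\RR^2}\Re(v\cdot\bar p)\big|_{x_1=-\ell}\dd\omega .
\end{equation}
Throughout we use the abbreviations
\[
\sigma=\Re\kappa,\qquad q=\frac{\alpha-1}{\alpha+1},\qquad N=|\psi_\pm(0)|^2=1+|\alpha|^2+\frac{k^2}{|s|^2}.
\]

\begin{lemma}\label{lem:id}
Let $s=\eta+\ii\xi$ with $\eta>0$. Then $\sigma\ge\eta$, $|q|<1$, and
\begin{gather}
|s|^2\alpha=\frac\eta\sigma(\sigma^2+\xi^2)-\ii\frac\xi\sigma(\sigma^2-\eta^2),\label{eq:alpha}\\
N=\frac{2\sigma}\eta\Re\alpha\le2(1+|\alpha|^2),\qquad\max(|\alpha|,|\alpha|^{-1})\le1+\frac k\eta,\label{eq:N}\\
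|r|\le e^{-2\Sigma\eta/\sigma}.\label{eq:rbound}
\end{gather}
\end{lemma}

\begin{proof}
From $\kappa^2=s^2+k^2$ we get $\Im\kappa=\eta\xi/\sigma$ and $k^2=(\sigma^2-\eta^2)(1+\xi^2/\sigma^2)$. This gives $\sigma\ge\eta$, formula \eqref{eq:alpha}, and $|s|^2N=2(\sigma^2+\xi^2)$. The inequalities in \eqref{eq:N} follow from $k^2/s^2=\alpha^2-1$ and $\big||\kappa|-|s|\big|\le k$.

Let $\theta=\eta/\sigma$. Since $|\kappa\pm s|^2=(\sigma\pm\eta)^2(1+\xi^2/\sigma^2)$, we have $|q|=(1-\theta)/(1+\theta)$. For $b\in(0,1]$ and $\rho=(1-b)/(1+b)\in[0,1)$ it follows that
\[
\Big|\frac{\alpha-b}{\alpha+b}\Big|=\Big|\frac{q+\rho}{1+\rho q}\Big|\le\frac{|q|+\rho}{1+\rho|q|}=\frac{1-b\theta}{1+b\theta}\le e^{-2b\theta}.
\]
Multiplying these bounds gives \eqref{eq:rbound}.
\end{proof}

\subsection{Reflection coefficient}

For any field with tangential traces, define its amplitudes $d,c\in\CC^2$ by
\[
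p(0)=d+c,\qquad v(0)=\alpha(d-c).
\]
The boundary data have the form $\hat g=(\gamma,-\gamma,0)$. The next lemma is the reflection formula of \cite[Section~3]{LSVX} in our variables. We include the proof because we also need its converse.

\begin{lemma}[Reflection coefficient]\label{lem:refl}
For $\Re s>0$, the transformed conditions \eqref{eq:hw} can be solved for $\hat\phi_0,\dots,\hat\phi_{J+1}$ if and only if
\begin{equation}\label{eq:bc}
c=rd+h,\qquad h=-\frac{(1+\alpha)(1-qr)}{2\alpha}\,\gamma .
\end{equation}
Here $|h|\le(1+|\alpha|^{-1})|\hat g|$.
\end{lemma}

\begin{proof}
The standing rows of \eqref{eq:hwb}--\eqref{eq:hwd} say that $(\cM\phi_j)_{\rm s}=0$ for all $j$. This means $\hat\phi_j=d_j\psi_+(0)+c_j\psi_-(0)$. The symbol of $\cM$ maps $\psi_\pm(0)$ to $\pm\kappa A_1\psi_\pm(0)$, and the two vectors $A_1\psi_\pm(0)$ are independent. So the other rows are equivalent to
\begin{gather*}
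d_1=(a_0-\alpha)d_0,\qquad(a_j+\alpha)d_{j+1}=(a_j-\alpha)d_j,\qquad c_{J+1}=qd_{J+1},\\
(a_j+\alpha)c_j=(a_j-\alpha)c_{j+1},\qquad(a_0+\alpha)c_0=c_1 .
\end{gather*}
Since $\Re\alpha>0$, these equations determine $d_1,\dots,d_{J+1},c_{J+1},\dots,c_0$ successively from $d_0$, and give $c_0=rd_0$. Finally, \eqref{eq:hwa} reads $d_0=d+\frac{\alpha-1}{2\alpha}\gamma$ and $c_0=c+\frac{\alpha+1}{2\alpha}\gamma$.
\end{proof}

\subsection{The stationary problem}

For $\Re s>0$ and $F\in L^2(\Omega)$ we seek $U\in L^2(\Omega)$ with
\begin{equation}\label{eq:stat}
(sB+A)U=F\quad\text{in }\Omega,\qquad c=rd\quad\text{for a.e. }\omega .
\end{equation}
Functions on subsets of $\RR^3$ are extended by zero. On $L^2(\RR^3)$ the operator $A$ is skew-adjoint, and the reflection $\cR(p,v,w)(x_1)=(p,-v,w)(-x_1)$ is unitary.

\begin{lemma}[Image formula]\label{lem:image}
For $B=I$, the unique solution of \eqref{eq:stat} is
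\[
R_0(s)F=\big[(1+r\cR)(s+A)^{-1}F\big]\big|_\Omega .
\]
The operator $R_0(s)$ is bounded and depends holomorphically on $s$.
\end{lemma}

\begin{proof}
For $x_1>0$ the field $(s+A)^{-1}F$ has the form $d\psi_+$, and its components $p,v$ are continuous across $\Gamma$. Its reflection equals $d\psi_-$ in $\Omega$. Hence $R_0(s)F$ solves \eqref{eq:stat}. An $L^2$ solution with $F=0$ has the form $c\psi_-$, so $d=0$ and then $c=0$. The last claim holds because $r$ is holomorphic in $s$ and $|r|\le1$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\ell\ge0$, let $B=I$ in $\Omega_\ell$, and put $B_\vartheta=I+\vartheta(B-I)$. Suppose that for each $s$ in a half-plane $\Re s>\eta$ there is $C_s$ such that
\[
\|U\|_{\Omega^\ell}\le C_s\|F\|
\]
whenever $\vartheta\in[0,1]$, $F\in L^2(\Omega^\ell)$ and $U$ solves \eqref{eq:stat} with $B_\vartheta$ in place of $B$. Then \eqref{eq:stat} is uniquely solvable for these $s$ and $F$, and the solution operator is holomorphic in $s$.
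\end{lemma}

\begin{proof}
Consider $T_\vartheta=I+\vartheta s(B-I)R_0(s)$ on $L^2(\Omega^\ell)$. The solutions for $B_\vartheta$ are exactly the fields $U=R_0(s)G$ with $T_\vartheta G=F$. Since $G=F-\vartheta s(B-I)U$, the hypothesis bounds $T_\vartheta$ from below, uniformly in $\vartheta$. By the method of continuity $T_1$ is invertible. The solution operator is $R_0(s)T_1^{-1}$.
\end{proof}

\section{On the passivity of the homogeneous layer}\label{sec:lambda}

If $U$ solves \eqref{eq:stat} with $B=I$ and $F=0$ in $\Omega_\ell$, then $U=d(\psi_++r\psi_-)$ there. Therefore
\begin{equation}\label{eq:imp}
v=Z_\ell\,p\qquad\text{at }x_1=-\ell .
\end{equation}
Since $Z_\ell(s,k)=Z_1(\ell s,\ell k)$, definition \eqref{eq:lambda} says that $\lambda/\ell$ is the smallest number for which
\begin{equation}\label{eq:passive}
\Re Z_\ell(s,k)\ge0\qquad\text{for all }\Re s>\lambda/\ell,\ k>0 .
\end{equation}

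\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
With $R=re^{-2\kappa}$ we have
\begin{equation}\label{eq:ReZ}
|1+R|^2\Re Z_1=(1-|R|^2)\Re\alpha+2\Im\alpha\,\Im R .
\end{equation}

1) \emph{Upper bound.} Suppose $\Re Z_1<0$ at $s=\eta+\ii\xi$, and let $\theta=\eta/\sigma$. Then $R\ne0$, and \eqref{eq:ReZ} and \eqref{eq:alpha} give
\[
\frac1{|R|}-|R|<\frac{2|\Im\alpha|}{\Re\alpha}=\frac{2|\xi|(\sigma^2-\eta^2)}{\eta(\sigma^2+\xi^2)}\le\frac1\theta-\theta .
\]
Hence $\theta<|R|\le e^{-2\Sigma\theta-2\eta/\theta}$ by \eqref{eq:rbound}. Using $\theta\log\frac1{\theta\Sigma}\le\frac1{e\Sigma}$, we obtain
\[
\eta<\frac\theta2\log\frac1\theta-\Sigma\theta^2\le\frac1{2e\Sigma}+\frac\theta2\log\Sigma-\Sigma\theta^2\le\frac{3+(\log\Sigma)^2}{16\,\Sigma}.
\]
The last expression decreases in $\Sigma\ge1$, so it is at most $3/16$.

2) \emph{Positivity.} Let $z=z_1+\ii z_2$ with $z_1>0$ and $|z|<1$. Put $\kappa=k/\sqrt{1-z^2}$ and $s=z\kappa$. Then $\kappa^2=s^2+k^2$, both $\kappa$ and $s$ have positive real part, and $\alpha=1/z$. Moreover,
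\[
R=-\exp\Big(-2\kappa-2\sum_l\artanh(b_lz)\Big).
\]
By \eqref{eq:ReZ}, $\Re Z_1<0$ as soon as
\begin{equation}\label{eq:suff}
z_1<2z_2\Im R .
\end{equation}
As $z_1\to0$, $\Im R$ tends to a positive multiple of $\sin(2\sum_l\arctan(b_lz_2))$. This is positive for small $z_2>0$, so $\lambda>0$.

3) \emph{Asymptotics.} Fix $0<\vartheta<1$, let $L=\log\Sigma\to\infty$, and choose
\[
k=\frac{\vartheta L}4,\qquad z_1=\frac{\vartheta L}{4\Sigma},\qquad\frac1L\le z_2\le\frac2L .
\]
The functions $b^{-1}\artanh(bz)$ and $z/\sqrt{1-z^2}$ preserve the real and imaginary axes near $0$. Their derivatives are $1+O(|z|^2)$, uniformly in $b\in(0,1]$. So their real parts are $z_1(1+o(1))$ and their imaginary parts are $z_2(1+o(1))$. It follows that
\[
\Re s=(1+o(1))\frac{\vartheta^2L^2}{16\Sigma},\qquad|R|=\Sigma^{-\vartheta+o(1)},\qquad\arg R=-2\Sigma z_2(1+o(1)),
\]
for a continuous branch of the argument. This argument varies by more than $2\pi$ over the range of $z_2$. Hence $\Im R=|R|$ for some $z_2$, and then \eqref{eq:suff} holds for large $\Sigma$. Letting $\vartheta\to1$ completes the proof.
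\end{proof}

\section{Stability bounds in the half-space}\label{sec:stab}

\subsection{Homogeneous medium}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Uniqueness follows from Lemma~\ref{lem:image}. By linearity we may treat the interior data and the boundary data separately.

1) Let $g=0$. At the frequency $(\omega_1,\omega)\in\RR^3$ the symbol of $-A$ is $\sum_\nu\ii\nu P_\nu$, where $\nu$ runs through $0$ and $\pm(\omega_1^2+k^2)^{1/2}$ and the $P_\nu$ are orthogonal spectral projections. Let $m$ be the function of Lemma~\ref{lem:osc}, and let $Q(t)$ be the Fourier multiplier with symbol $\sum_\nu m(kt,\nu/k)P_\nu$. By that lemma $\|Q(t)\|$ is bounded by an absolute constant, $Q(0)=0$, and $Q$ has the Laplace transform $r(s+A)^{-1}$. By dominated convergence $Q$ is strongly continuous. Hence the operators
\[
S(t)u_0=\big[e^{-tA}u_0+\cR Q(t)u_0\big]\big|_\Omega
\]
are uniformly bounded and have the Laplace transform $R_0(s)$. The solution is $u=Su_0+S*f$, which proves \eqref{eq:unif}. Young's convolution inequality then gives $\cN_\Omega(u)\le C\cD$.

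2) Let $u_0=0$ and $f=0$. By \eqref{eq:bc} the transformed solution is $\hat u=h\psi_-$. For $\Re s=\eta$, \eqref{eq:N} gives
\begin{equation}\label{eq:gL2}
\eta\int_{-\infty}^0|\hat u|^2\dd x_1=\frac{\eta N}{2\sigma}|h|^2=\Re\alpha\,|h|^2\le4\Big(1+\frac k\eta\Big)|\hat g|^2 .
\end{equation}
The same bound holds for $\Re s>\eta$. By the Paley--Wiener theorem, $\hat u$ is the transform of a function that vanishes for $t<0$ and satisfies $\eta\|u\|_{\Omega,\eta}^2\le4|g|_{1/2,\eta}^2$.

For the pointwise bound, split $\hat u$ on the line $\Re s=\eta$ into its parts on $\{|\alpha|\ge1\}$ and $\{|\alpha|<1\}$. For the first part, $|p(0)|\le2|\hat g|$ and $|v(0)|\le2(1+k/\eta)|\hat g|$. For the second part the two bounds are interchanged. Fix $\omega$, and let $V$ be the inverse Fourier transform in $\xi$ of either part. It solves $(\partial_t+\eta+A)V=0$ for $t\in\RR$, so the energy identity gives
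\[
\sup_t\int_{-\infty}^0|V|^2\dd x_1\le2\|p(0)\|_{L^2(\RR_t)}\|v(0)\|_{L^2(\RR_t)}\le C\Big(1+\frac k\eta\Big)\int_\RR|\hat g|^2\dd\xi .
\]
This is immediate if $\hat g$ has compact support in $\xi$. The general case follows by density, as does continuity in $t$. Integration over $\omega$ finishes the proof.
\end{proof}

\subsection{Variable coefficients}

\begin{lemma}[Interior energy estimate]\label{lem:int}
Let Assumption~\ref{ass} hold, $0<\ell\le\epsilon$ and $\eta\ge\lambda/\ell$. Let $\cD<\infty$ and $g=0$, and let $u_0$ and $f$ vanish in $\Omega_\ell$. Then \eqref{eq:stat} with $F=\hat f+Bu_0$ is uniquely solvable for $\Re s>\eta$. On $\Omega^\ell$ its solution is the Laplace transform of a function $u\in C([0,\infty);L^2(\Omega^\ell))$ with $u(0)=u_0$, $\cN_{\Omega^\ell}(u)\le C(\beta)\cD$, and
\begin{equation}\label{eq:exact}
e^{-\eta t}\|B^{1/2}u(t)\|_{\Omega^\ell}\le\|B^{1/2}u_0\|+\int_0^te^{-\eta t'}\|B^{-1/2}f(t')\|\dd t' .
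\end{equation}
\end{lemma}

\begin{proof}
1) Let $\Re s>\eta$, and let $U$ solve \eqref{eq:stat} for $B_\vartheta$ and $F\in L^2(\Omega^\ell)$. By \eqref{eq:green}, \eqref{eq:imp} and \eqref{eq:passive}, $\Re(AU,U)_{\Omega^\ell}\ge0$. Hence
\begin{equation}\label{eq:res}
\Re s\,\|U\|_{\Omega^\ell}\le\beta\|F\| ,
\end{equation}
and Lemma~\ref{lem:cont} gives unique solvability and holomorphy.

2) Let $u_0=0$ and $f\in C_c^\infty((0,\infty);L^2(\Omega^\ell))$. By \eqref{eq:res} and the Paley--Wiener theorem we obtain $u$ on $\Omega^\ell$ with $u,\partial_tu,Au\in L^2_\eta$ and $u(0)=0$. For almost every $\omega$, the traces $p,v$ at $x_1=-\ell$ lie in $L^2_\eta$ as functions of $t$.

By \eqref{eq:imp}, $v-p$ is obtained from $v+p$ by the Laplace multiplier $(Z_\ell-1)/(Z_\ell+1)$. This multiplier is holomorphic and bounded by $1$ for $\Re s>\eta$, so it defines a causal contraction of $L^2_\eta$. We apply it to $v+p$ cut off at time $T$ and find
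\[
4\int_0^Te^{-2\eta t}\Re(v\cdot\bar p)\dd t=\int_0^Te^{-2\eta t}\big(|v+p|^2-|v-p|^2\big)\dd t\ge0 .
\]
Put $\mathcal E(t)=e^{-\eta t}\|B^{1/2}u(t)\|_{\Omega^\ell}$ and $\mathcal F(t)=e^{-\eta t}\|B^{-1/2}f(t)\|$. The energy identity and \eqref{eq:green} yield
\[
\mathcal E(T)^2+2\eta\int_0^T\mathcal E^2\dd t\le\mathcal W(T):=2\int_0^T\mathcal E\mathcal F\dd t .
\]
We use either Young's inequality or $\mathcal W'\le2\mathcal F\sqrt{\mathcal W}$ and conclude that
\begin{equation}\label{eq:two}
\mathcal E(T)^2+\eta\int_0^T\mathcal E^2\dd t\le\min\Big\{\frac1\eta\int_0^T\mathcal F^2\dd t,\ \Big(\int_0^T\mathcal F\dd t\Big)^2\Big\}.
\end{equation}
By density the lemma holds for $u_0=0$ and every admissible $f$.

3) Let $f=0$ and $u_0\in C_c^\infty(\Omega^\ell)$. The solution is $e^{-t}u_0$ plus the solution with source $e^{-t}(B-A)u_0$ and zero initial data. It is therefore continuous by step 2. Let $\varrho_j\ge0$ be smooth, supported in $(0,1/j)$, and of integral one. Then $\varrho_j*u$ is the solution with source $\varrho_jBu_0$ and zero initial data. We apply the second bound in \eqref{eq:two} to it and let $j\to\infty$. This gives $\mathcal E(T)^2+\eta\int_0^T\mathcal E^2\dd t\le\|B^{1/2}u_0\|^2$. Density and linearity complete the proof.
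\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from Lemma~\ref{lem:int}.

(i) Let $\ell=\lambda/\eta\in(0,\epsilon)$ and $K=1+(\epsilon\eta-\lambda)^{-1}$. Let $\chi(x_1)$ be $0$ for $x_1\le-\epsilon$, $1$ for $x_1\ge-\ell$, and affine in between. Then $|\chi'|\le K\eta$, and $B=I$ wherever $\chi\ne0$.

Let $u^1$ be the solution in the homogeneous medium with initial data $1_{\Omega_\ell}u_0$, source $1_{\Omega_\ell}f$ and boundary data $g$. Theorem~\ref{thm:hom} gives $\cN_\Omega(u^1)\le C\cD$. We seek $u=\chi u^1+u^2$. Then $u^2$ must have zero boundary data, initial data $1_{\Omega^\ell}u_0$, and source
\[
f^2=1_{\Omega^\ell}f-\chi'A_1u^1 .
\]
These data vanish in $\Omega_\ell$. Lemma~\ref{lem:int} provides $\hat u^2$ on $\Omega$ and $u^2$ on $\Omega^\ell$, with $\cN_{\Omega^\ell}(u^2)\le CK\cD$.

The field $\chi\hat u^2$ solves the transformed problem in the homogeneous medium with initial data $\chi1_{\Omega^\ell}u_0$ and source $\chi f^2+\chi'A_1u^2$. This source involves $u^2$ only on $\Omega^\ell$. By Lemma~\ref{lem:image} and Theorem~\ref{thm:hom}, $\chi\hat u^2$ is the transform of a continuous function with $\cN_\Omega(\chi u^2)\le CK^2\cD$. Since $\chi=1$ on $\Omega_\ell$, this proves existence, continuity and (i).

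(ii) In $\Omega_\epsilon$ we have $\hat u=d\psi_++(rd+h)\psi_-$. Hence $|2\alpha de^{-\kappa x_1}|^2=|v+\alpha p|^2\le N|\hat u|^2$. We integrate over $(-\epsilon,0)$ and use $\int_{-\epsilon}^0e^{-2\sigma x_1}\dd x_1\ge\frac23\sigma^2\epsilon^3$. Together with \eqref{eq:N}, this gives for $\Re s\ge\eta$
\[
N|d|^2\le\frac{N^2}{4|\alpha|^2}\,\frac3{2\sigma^2\epsilon^3}\int_{-\epsilon}^0|\hat u|^2\dd x_1\le\frac3{2\eta^2\epsilon^3}\int_{-\epsilon}^0|\hat u|^2\dd x_1 .
\]
Also $N|h|^2\le C(|\alpha|+|\alpha|^{-1})^2|\hat g|^2\le C(1+k/\eta)^2|\hat g|^2$. Since $|\hat u(0)|\le\sqrt N(2|d|+|h|)$, the claim follows from Plancherel's theorem.

(iii) If $f$ has compact support in time, this is \eqref{eq:exact} with $\ell=\epsilon$ and weight $\lambda/\epsilon$. The general case follows by approximation, using (i).
\end{proof}

\section{Sharpness of the stability bounds}\label{sec:sharp}

We use the div--curl lemma \cite{Mur,Tar}: if $V_j\rightharpoonup V$ and $W_j\rightharpoonup W$ in $L^2_{\rm loc}$, and $\nabla\cdot V_j$ and $\nabla\times W_j$ are relatively compact in $H^{-1}_{\rm loc}$, then $V_j\cdot W_j\to V\cdot W$ as distributions.

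\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
We first find an anisotropic medium with a growing mode, and then obtain it as a limit of translates of one isotropic medium.

1) \emph{A matching admittance.} By the definition of $\lambda$ there are $s_*$ with $\Re s_*>\eta$ and $\omega_*\ne0$ such that $Z_\epsilon(s_*,|\omega_*|)=\rho e^{\ii\theta}$ with $\rho>0$ and $\cos\theta<0$. Let $E_T$ be the tangential part of $E$, and let $W=H\times n$. By \eqref{eq:pvw}, relation \eqref{eq:imp} is equivalent to
\begin{equation}\label{eq:D}
W=D(s,\omega)E_T\quad\text{at }x_1=-\epsilon,\qquad D=Z_\epsilon^{-1}\,e\otimes e+Z_\epsilon\,e^\perp\otimes e^\perp .
\end{equation}
In the basis $(e,e^\perp)$ belonging to $\omega_*$, define the real symmetric matrix
\[
Y=\begin{pmatrix}\tau/\rho&|\tau+e^{\ii\theta}|\\|\tau+e^{\ii\theta}|&\tau\rho\end{pmatrix},\qquad\tau=\frac1{|\cos\theta|}.
\]
Its determinant is $-2\tau\cos\theta-1=1$, so $Y$ is positive definite. Moreover,
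\[
\det(D(s_*,\omega_*)+Y)=(\tau+e^{-\ii\theta})(\tau+e^{\ii\theta})-|\tau+e^{\ii\theta}|^2=0 .
\]
The function $\det(D(s,\omega_*)+Y)$ is holomorphic for $\Re s>0$. It is not identically zero, because $D\to I$ as $s\to+\infty$.

2) \emph{An anisotropic medium.} Let $y_-\le y_+$ be the eigenvalues of $Y^2$, and let $\nu$ be a tangential unit eigenvector for $y_-$. For large $M$, let $B_*$ equal $I$ in $\Omega_\epsilon$ and have the coefficients
\[
\varepsilon_*=M\diag(y_+,Y^2),\qquad\mu_*=M\qquad\text{in }\Omega^\epsilon .
\]
After elimination of $E_1$ and $H_1$, the homogeneous equations in $\Omega^\epsilon$ are
\[
\partial_1\begin{pmatrix}E_T\\W\end{pmatrix}=-M\left[s\begin{pmatrix}0&I\\Y^2&0\end{pmatrix}+O(M^{-2})\right]\begin{pmatrix}E_T\\W\end{pmatrix},
\]
uniformly near $(s_*,\omega_*)$. Without the error term, the matrix has no imaginary eigenvalues, and the solutions that decay as $x_1\to-\infty$ are those with $W=-YE_T$. By perturbation of the spectral projection, for large $M$ the decaying solutions are those with $W=-Y_M(s,\omega)E_T$. Here $Y_M$ is continuous, holomorphic in $s$, and tends to $Y$ uniformly near $(s_*,\omega_*)$. By Hurwitz's theorem we can fix $M$ and $s_0$ such that
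\begin{equation}\label{eq:sing}
\Re s_0>\eta,\qquad\det(D+Y_M)(s_0,\omega_*)=0 .
\end{equation}

We claim that the following statement is false for $B=B_*$:
\begin{equation}\label{eq:P}
\begin{gathered}
\text{there is $C$ such that, for $s=s_0$ and every $F\in L^2(\Omega^\epsilon)$,}\\
\text{problem \eqref{eq:stat} has a solution with $\|U\|\le C\|F\|$.}
\end{gathered}
\end{equation}
Suppose it holds. Let $\zeta$ be a unit vector orthogonal to the range of the singular matrix in \eqref{eq:sing}, and put $\Psi(\omega)=1_{\{|\omega-\omega_*|<\delta\}}\zeta$. Let $V$ be the field on $\Omega^\epsilon$ with $E=0$, $H_1=0$ and $W=e^{x_1+\epsilon}\Psi$. Let $U$ be the solution given by \eqref{eq:P} for $F=(s_0B_*+A)V$ on $\Omega^\epsilon$.

Then $U-V$ solves the homogeneous equations in $\Omega^\epsilon$. So the traces of $U$ at $x_1=-\epsilon$ satisfy $W-\Psi=-Y_ME_T$, and \eqref{eq:D} gives $(D+Y_M)E_T=\Psi$ for $|\omega-\omega_*|<\delta$. By the trace bound, the $L^2$ norm of $E_T$ on this disc is at most $C\|\Psi\|_{\RR^2}$. Taking the inner product with $\Psi$ and using the continuity of $D+Y_M$, we get $\|\Psi\|_{\RR^2}^2\le o(1)\|\Psi\|_{\RR^2}^2$ as $\delta\to0$. This is a contradiction.

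3) \emph{An isotropic medium.} Let $\varphi$ be the $1$-periodic function that takes each of the values $y_+\pm(y_+^2-y_+y_-)^{1/2}$ on half a period. It is positive, its mean is $y_+$, and the mean of $1/\varphi$ is $1/y_-$. Let $B$ equal $I$ in $\Omega_\epsilon$ and have the scalar coefficients
\[
\varepsilon(x)=M\varphi\big((\nu\cdot x)^2\big),\qquad\mu=M\qquad\text{in }\Omega^\epsilon .
\]
Suppose that for this medium every $u_0\in L^2(\Omega^\epsilon)$ gives a solution in $L^2_\eta$. By Theorem~\ref{thm:main} the map $u_0\mapsto u$ has a closed graph, so it is bounded into $L^2_\eta$. By analytic continuation $\hat u(s)$ solves \eqref{eq:stat} with $F=Bu_0$ for all $\Re s>\eta$. Hence \eqref{eq:P} holds for $B$. It then holds with the same constant for the translates $B(\cdot+j\nu)$, $j\in\mathbb N$.

The permittivities $\varepsilon_j$ of these translates depend only on $\nu\cdot x$ in $\Omega^\epsilon$, and their local period tends to zero. Therefore $\varepsilon_j\rightharpoonup My_+$ and $1/\varepsilon_j\rightharpoonup1/(My_-)$ weakly-$*$ in $L^\infty(\Omega^\epsilon)$. Fix $F$, and let $U_j=(E^j,H^j)$ be the solutions given by \eqref{eq:P}. Along a subsequence,
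\[
U_j\rightharpoonup U=(E,H),\qquad AU_j\rightharpoonup AU,\qquad\varepsilon_jE^j\rightharpoonup X\qquad\text{in }L^2(\Omega).
\]
The condition $c=rd$ passes to the limit, since the traces are continuous in the graph norm.

The curl of $E^j$ is bounded in $L^2$, and the equation shows that $\nabla\cdot(\varepsilon_jE^j)$ is a fixed element of $H^{-1}$. For a constant vector $\nu'\perp\nu$, the field $\varepsilon_j\nu'$ is divergence free in $\Omega^\epsilon$. The div--curl lemma for $\varepsilon_j\nu'$ and $E^j$ gives $X\cdot\nu'=My_+E\cdot\nu'$. The field $\nu/\varepsilon_j$ is curl free, and the lemma for $\varepsilon_jE^j$ and $\nu/\varepsilon_j$ gives $X\cdot\nu=My_-E\cdot\nu$.

Thus $X=\varepsilon_*E$ in $\Omega^\epsilon$, and \eqref{eq:P} holds for $B_*$. This contradicts step 2. Hence $\|u\|_{\Omega,\eta}=\infty$ for some $u_0$, which can be taken real because the problem has real coefficients.
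\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $B=I$ and fix $\eta>0$. As $k\to\infty$ we have, locally uniformly in $s$,
\[
\kappa\sim k,\qquad q\to1,\qquad r\to-1,\qquad N\sim2k^2/|s|^2,\qquad|h|\sim|\gamma| .
\]
Fix $0\ne\varrho\in C_c^\infty(0,\infty)$, and let $\gamma_\Lambda(\omega)$ have $L^2$ norm one and support in $\Lambda\le k\le2\Lambda$.

Take $u_0=0$, $f=0$ and $\gamma=\hat\varrho(s)\gamma_\Lambda$. Then $\hat u=h\psi_-$, so $\|u\|_{\Omega,\eta}\gtrsim\Lambda^{1/2}$ by \eqref{eq:gL2}, and $\|u\|_{\Gamma,\eta}\gtrsim\Lambda$. On the other hand $|g|_{\theta,\eta}\lesssim\Lambda^\theta$. So the two indices are optimal.

Next take $u_0=0$, $g=0$, and a source whose only nonzero component is $G_v=\hat\varrho(s)\gamma_\Lambda\sqrt k\,e^{kx_1}$. Its norm does not depend on $\Lambda$. By \eqref{eq:tri},
\[
d=\frac{\sqrt k\,\hat\varrho\gamma_\Lambda}{2(\kappa+k)},\qquad v(0)=\alpha(1-r)d\sim\frac{\sqrt k}{2s}\,\hat\varrho\gamma_\Lambda .
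\]
Hence $\|u\|_{\Gamma,\eta}\gtrsim\Lambda^{1/2}$, while $\cN_\Omega(u)$ stays bounded.
\end{proof}

\section{Coefficients that vary up to the boundary}\label{sec:nolayer}

We prove Theorem~\ref{thm:nolayer}. The boundary absorbs slowly decaying modes strictly, and a Carleman estimate shows that this absorption controls the energy supplied by the other modes. Constants in this section may depend on $B$ and the $a_j$.

\begin{proof}[Proof of Theorem~\ref{thm:nolayer}]
Let $U$ solve \eqref{eq:stat}, with $s=\eta+\ii\xi$ and $\tau=|s|$ large.

1) \emph{Slow and fast modes.} The impedance $Z_0$ is a rational function of $\alpha$. It is finite and positive for $\alpha\in(0,1]$, where $r$ is real and $|r|<1$. At $\alpha=0$ its value is $(\sum_lb_l^{-1})^{-1}>0$. By \eqref{eq:alpha}, $|\Im\alpha|\le\sigma/\tau$ and $0<\Re\alpha\le1+\sigma^2/\tau^2$. Hence there are $c_0,c_1\in(0,1)$ such that on the \emph{slow} set $\{\omega:\sigma\le c_0\tau\}$
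\begin{equation}\label{eq:slow}
N\le C,\qquad\Re(v\cdot\bar p)(0)\ge c_1\big(|p(0)|^2+|v(0)|^2\big).
\end{equation}
This set is bounded, so the integral $T$ of $|p(0)|^2+|v(0)|^2$ over it is finite. On the complementary \emph{fast} set we have $|\Im\kappa|\le\tau<\sigma/c_0$. There $N$ and $|\alpha|^2$ are comparable to $\sigma^2/\tau^2$.

2) \emph{A weighted estimate.} Put
\[
L=\frac8{c_0}\log\tau,\qquad\ell=\frac L\tau,\qquad\varphi(x_1)=\frac{c_0\tau}2x_1+\frac{c_0\tau}{8\ell}x_1^2\quad(-\ell\le x_1\le0).
\]
Then $c_0\tau/4\le\varphi'\le c_0\tau/2$ and $\varphi''=c_0\tau^2/(4L)$. Let $\chi$ be $0$ for $x_1\le-\ell$, $1$ for $x_1\ge-\ell/2$, and affine in between. Set $V=\chi U$ and $G=(s+A)V$. We use \eqref{eq:tri} for $V$, with $Y=e^\varphi y$ and $P=e^\varphi p$. For fixed $\omega$, let $\|\cdot\|_*$ be the norm of $L^2(-\ell,0)$.

Expanding $\|(\partial_1+\kappa-\varphi')Y\|_*^2$ and integrating the cross term by parts gives
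\begin{equation}\label{eq:c1}
\|(\sigma-\varphi')Y\|_*^2+\varphi''\|Y\|_*^2+(\sigma-\varphi'(0))|y(0)|^2\le N\|e^\varphi G\|_*^2 .
\end{equation}
Testing $(\partial_1-\kappa-\varphi')P=e^\varphi G_v-sY$ with $P$ gives, for $\sigma_1=\sigma+c_0\tau/4$,
\begin{equation}\label{eq:c2}
\sigma_1^2\|P\|_*^2\le\sigma_1|p(0)|^2+\|e^\varphi G_v-sY\|_*^2 .
\end{equation}
On the slow set these inequalities imply
\[
\tau^2\big(\|Y\|_*^2+\|P\|_*^2\big)\le CL\big(\|e^\varphi G\|_*^2+\tau|p(0)|^2+\tau|v(0)|^2\big).
\]
On the fast set $\sigma-\varphi'\ge\sigma/2$. Since $y(0)=2\alpha d$ and $|p(0)|\le2|d|$, they imply there
\begin{equation}\label{eq:fast}
\tau^2\|Y\|_*^2+\sigma|d|^2+\sigma^2\|P\|_*^2\le C\|e^\varphi G\|_*^2 .
\end{equation}
By \eqref{eq:sys}, $|V|\le|y|+\sqrt N|p|+|G|/\tau$. Integration over $\omega$ therefore yields
\begin{equation}\label{eq:carl}
\tau^2\|e^\varphi V\|^2\le CL\big(\|e^\varphi G\|^2+\tau T\big).
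\end{equation}
On the fast set, $|v\cdot\bar p|(0)\le4|\alpha||d|^2\le C\tau^{-1}\|e^\varphi G\|_*^2$ by \eqref{eq:fast}. With \eqref{eq:green} and \eqref{eq:slow} we obtain
\begin{equation}\label{eq:flux}
\Re(AU,U)\ge c_1T-C\tau^{-1}\|e^\varphi G\|^2 .
\end{equation}

3) \emph{Absorption.} We have $G=\chi F-s(B-I)V+\chi'A_1U$. On the support of $\chi'$, $e^\varphi\le e^{-c_0L/8}=1/\tau$, so $e^\varphi|\chi'|\le2/L\le1$. With $\delta=\|B-I\|_{L^\infty(\Omega_\ell)}$, \eqref{eq:carl} gives
\[
\|e^\varphi G\|^2\le3\|F\|^2+3\|U\|^2+C\delta^2L\big(\|e^\varphi G\|^2+\tau T\big).
\]
By \eqref{eq:mod}, $\delta^2L\to0$ as $\tau\to\infty$. For large $\tau$, \eqref{eq:flux} thus implies
\[
\Re(AU,U)\ge-C\tau^{-1}\big(\|F\|^2+\|U\|^2\big).
\]
Taking the real inner product of \eqref{eq:stat} with $U$, we find
\[
\beta^{-1}\eta\|U\|^2\le\|F\|\|U\|+C\eta^{-1}\big(\|F\|^2+\|U\|^2\big).
\]
Hence $\eta\|U\|\le C\|F\|$ for $\eta\ge\eta_0$.

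The same constants work for every $B_\vartheta$. Lemma~\ref{lem:cont} with $\ell=0$ and the Paley--Wiener theorem prove the theorem for $u_0=0$. In general, extend $B$ by $I$, and let $u^\infty$ be the source-free solution in $\RR^3$ with initial data $u_0$. It conserves energy. Let $\chi_0(x_1)$ be a smooth cutoff that vanishes near $\Gamma$ and equals $1$ on $\Omega^\epsilon$. Then $u-\chi_0u^\infty$ has zero initial data and the source $f-\chi_0'A_1u^\infty$, so the first case applies.
\end{proof}

\appendix
\section{An oscillatory integral estimate}

We use van der Corput's first derivative test \cite[Chapter~VIII, \S1]{St}. If $\psi'$ is monotone with $|\psi'|\ge\Lambda$ on an interval, and $\chi>0$ is monotone there, then
\begin{equation}\label{eq:vdc}
\Big|\int e^{\ii\psi}\chi\dd\xi\Big|\le\frac{C\sup\chi}\Lambda
\end{equation}
with an absolute constant $C$. In this appendix $k=1$.

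\begin{lemma}\label{lem:osc}
For $t\ge0$ and real $\nu$ with $\nu=0$ or $|\nu|>1$, let
\[
m(t,\nu)=\frac1{2\pi\ii}\int_{\Re s=1}\frac{r(s,1)\,e^{st}}{s-\ii\nu}\dd s .
\]
Then $m$ is continuous in $t$, vanishes at $t=0$, and has the Laplace transform $r(s,1)/(s-\ii\nu)$. Moreover, $|m|$ is bounded by a constant independent of $t$, $\nu$, $J$ and the $a_j$.
\end{lemma}

\begin{proof}
The function $\alpha=\sqrt{1+s^{-2}}$ is even and holomorphic on $\CC\setminus[-\ii,\ii]$, and has positive real part. So $r$ is holomorphic there and $|r|\le1$. Since $b_1=1$, we have $r=O(|s|^{-2})$ at infinity. This gives the first three claims, and allows us to replace the line by a closed contour around the cut and the pole.

At $s=\ii\xi\pm0$ with $|\xi|<1$ we have $r=-e^{\mp\ii\Phi(\xi)}$, where
\[
\Phi(\xi)=2\sum_l\arctan\frac{b_l\xi}{\sqrt{1-\xi^2}},\qquad
\Phi'(\xi)=\frac1{\sqrt{1-\xi^2}}\sum_l\frac{2b_l}{1-(1-b_l^2)\xi^2}.
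\]
As $0<b_l\le1$, $\Phi'$ is a power series in $\xi^2$ with nonnegative coefficients. We use only that the functions
\begin{equation}\label{eq:mono}
\Phi'(\xi),\qquad\sqrt{1-\xi^2}\,\Phi'(\xi),\qquad\frac{\Phi'(\xi)-\Phi'(0)}{\xi^2}
\end{equation}
are positive and nondecreasing on $(0,1)$.

\textbf{Case 1: $|\nu|>1$.} By conjugation we may assume $\nu>1$. Let $t>0$. Put $\varrho=1/t$ if $\nu-1\le1/(2t)$, and $\varrho=1/(4t)$ otherwise. Then the circle $|s-\ii|=\varrho$ has distance at least $\varrho/2$ from $\ii\nu$. Shrink the contour to the boundary of the union of the cut and the disc $|s-\ii|\le\varrho$.

If the pole lies outside the disc, it contributes at most $1$. The circle contributes at most $2e$. The part of the cut with $\xi\le0$ contributes at most $1$. It remains to bound, for $\varrho<1$, the integrals
\[
\int_0^{1-\varrho}\frac{e^{\ii(t\xi\pm\Phi(\xi))}}{\nu-\xi}\dd\xi .
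\]
If $\xi_1<\xi_2$ lie in the interval $\{t/2\le\Phi'\le2t\}$, then $1-\xi_1\le32(1-\xi_2)$ by \eqref{eq:mono}. So this interval contributes at most $\log32$. On each of the at most two remaining intervals, the derivative of the phase is monotone and has modulus at least $t/2$. The amplitude is monotone and at most $1/\varrho\le4t$. Now \eqref{eq:vdc} gives an absolute bound.

\textbf{Case 2: $\nu=0$.} We write $r/s=-1/s+(1+r)/s$. The second term is bounded near $s=0$, so we can collapse its contour onto the cut. This gives
\[
m(t,0)=-1+\frac1\pi\int_{-1}^1\frac{\sin\Phi(\xi)}\xi e^{\ii t\xi}\dd\xi=-1+\frac1\pi\sum_\pm\int_0^1\frac{\sin(\Phi(\xi)\pm t\xi)}\xi\dd\xi .
\]
Fix a sign and let $\psi=\Phi\pm t\xi$. Write $\psi'=\psi'(0)+\Theta$ with $\Theta=\Phi'-\Phi'(0)$, and put $\Lambda(\xi)=|\psi'(0)|+\Theta(\xi)$. Since $\Lambda$ increases to infinity, there is $\xi_0\in(0,1)$ with $\xi_0\Lambda(\xi_0)=1$.

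On $(0,\xi_0)$ we have $|\psi|\le\xi/\xi_0$, so this interval contributes at most $1$. By \eqref{eq:mono}, the endpoints of the interval $\{|\psi'(0)|/2\le\Theta\le2|\psi'(0)|\}$, if it is nonempty, have ratio at most $2$. It therefore contributes at most $\log2$. On the at most two remaining intervals, $\psi'$ is monotone, $|\psi'|\ge\Lambda/3\ge1/(3\xi_0)$, and the amplitude is at most $1/\xi_0$. Again \eqref{eq:vdc} gives an absolute bound.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BG} D.~Baffet and D.~Givoli, \emph{On the stability of the high-order Higdon absorbing boundary conditions}, Appl. Numer. Math. \textbf{61} (2011), 768--784.

\bibitem{BLS} L.~Banjai, C.~Lubich, and F.-J.~Sayas, \emph{Stable numerical coupling of exterior and interior problems for the wave equation}, Numer. Math. \textbf{129} (2015), 611--646.

\bibitem{DJ} J.~Diaz and P.~Joly, \emph{An analysis of higher order boundary conditions for the wave equation}, SIAM J. Appl. Math. \textbf{65} (2005), 1547--1575.

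\bibitem{EM} B.~Engquist and A.~Majda, \emph{Absorbing boundary conditions for the numerical simulation of waves}, Math. Comp. \textbf{31} (1977), 629--651.

\bibitem{HJ} T.~Ha-Duong and P.~Joly, \emph{On the stability analysis of boundary conditions for the wave equation by energy methods. I. The homogeneous case}, Math. Comp. \textbf{62} (1994), 539--563.

\bibitem{HW04} T.~Hagstrom and T.~Warburton, \emph{A new auxiliary variable formulation of high-order local radiation boundary conditions: corner compatibility conditions and extensions to first-order systems}, Wave Motion \textbf{39} (2004), 327--338.

\bibitem{HW09} T.~Hagstrom and T.~Warburton, \emph{Complete radiation boundary conditions: minimizing the long time error growth of local methods}, SIAM J. Numer. Anal. \textbf{47} (2009), 3678--3704.

\bibitem{Hig} R.~L.~Higdon, \emph{Absorbing boundary conditions for difference approximations to the multi-dimensional wave equation}, Math. Comp. \textbf{47} (1986), 437--459.

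\bibitem{Kr} H.-O.~Kreiss, \emph{Initial boundary value problems for hyperbolic systems}, Comm. Pure Appl. Math. \textbf{23} (1970), 277--298.

\bibitem{LSVX} K.~Liu, M.~Schlottbom, J.~J.~W.~van der Vegt, and Y.~Xu, \emph{Kreiss stability analysis of Hagstrom-Warburton nonreflecting boundary conditions for the first-order time-dependent Maxwell equations}, arXiv:2606.22754 (2026).

\bibitem{MO} A.~Majda and S.~Osher, \emph{Initial-boundary value problems for hyperbolic equations with uniformly characteristic boundary}, Comm. Pure Appl. Math. \textbf{28} (1975), 607--675.

\bibitem{Mur} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{SSS} C.~Siegel, A.~Soffer, and C.~Stucchio, \emph{Improved error bounds for Dirichlet-to-Neumann absorbing boundaries}, arXiv:0811.0765 (2008).

\bibitem{St} E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

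\bibitem{Tar} L.~Tartar, \emph{The general theory of homogenization}, Springer, 2009.

\bibitem{TH} L.~N.~Trefethen and L.~Halpern, \emph{Well-posedness of one-way wave equations and absorbing boundary conditions}, Math. Comp. \textbf{47} (1986), 421--435.

\end{thebibliography}

\end{document}
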